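\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\begin{document}

\title{The deuteron (nucleus) birefringence effect as a false EDM signal that survives reversal of the beam, and its cancellation to all orders in a storage ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deuteron birefringence in a misaligned storage ring gives a false electric dipole moment (EDM) signal that is removed neither by reversing the polarization nor by reversing the beam. A tilted dichroic gas target can reproduce the EDM signal exactly, at all times. The false signal cancels to all orders, for any spin and any lattice and with elastic multiple scattering included, if the injected and the analysed states are interchanged as well. For the deuteron these interchanges exhaust the exact linear null tests. For runs with different targets, an explicit error bound and an exact sum rule for the EDM are derived.
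\end{abstract}

\section{INTRODUCTION}

Birefringence of particles with spin $S\ge1$ in unpolarized matter was predicted in \cite{Bar}, and the accompanying spin dichroism has been observed for deuterons \cite{Exp}. Baryshevsky and Shirvel \cite{BS} included this effect and the tensor electric polarizability in the spin equations for a storage ring. Solving the equations to first order in time, they concluded that birefringence can imitate the EDM in the frozen-spin method \cite{Farley}. That method aims at $10^{-29}\,e\cdot$cm, while the present deuteron limit is $2.5\cdot10^{-17}\,e\cdot$cm \cite{JEDI}.

The tensor magnetic polarizability was added later, and closed solutions with both polarizabilities were found for an ideal ring \cite{Bar08,Sil09,BSil}. Multiple scattering, which is dropped in \cite{BS}, was studied for a single passage through a target \cite{MS}. Recent reviews are \cite{Rev}.

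The standard remedy for the imitation is described in \cite{BSil}. One injects horizontal polarization and measures the vertical one. Reversal of the polarization then removes the tensor effect, and reversal of the beam removes the effect of misalignments. This argument treats the two effects separately and does not cover their product.

For purely magnetic precession, some second-order errors are known to survive the comparison of opposite beams, and vertical injection has been suggested against them \cite{Sil13}. Interchange of polarizer and analyser is an established idea in time-reversal tests with neutrons \cite{Neu}, and reciprocity for transport equations is classical \cite{Case}. We use both ideas.

In this paper the following results are obtained. To our knowledge they are new.

1. The false signal of the standard scheme is found exactly. It is of first order in the misalignment and can coincide with an EDM signal at all times, Eqs.~(\ref{main}), (\ref{tilt}), (\ref{imit}).

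2. Another signal, $\Phi$, is exactly odd in the EDM for the full kinetic equation, with arbitrary spin, fields, orbits and gas distribution, Eq.~(\ref{main}).

3. All exact linear null tests for the deuteron are classified. With frozen spin and longitudinal vector injection alone, none of them detects the EDM.

4. When the targets differ between the runs or drift, the error of $\Phi$ obeys the bound (\ref{bound}). For stationary runs, the sum rule (\ref{sum}) gives the EDM with no birefringence correction.

\section{THE BIREFRINGENCE IN THE DIRECT AND IN THE REVERSED RUN}

Let $X=(\vec r,\vec k)$ be a point of phase space and $\rho(X,t)$ the spin density matrix, whose trace is the particle density. With the collision term of \cite{BS,MS}, the kinetic equation is
\begin{equation}
D\rho=-i(H\rho-\rho H^{+})+vN\Sp_t\!\int\! do'\,F(\vec k,\vec k')\rho(\vec k')\rho_t F^{+}(\vec k,\vec k').
\label{kin}
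\end{equation}
Here $D=\partial_t+\vec v\cdot\partial_{\vec r}+\dot{\vec k}\cdot\partial_{\vec k}$, $\hbar\dot{\vec k}=e(\vec E+\vec\beta\times\vec B)$, and $N(\vec r,t)$ is the gas density. The amplitude $F(\vec k,\vec k')$ describes the scattering $\vec k'\to\vec k$ with $k'=k$, and $do'$ is the element of solid angle. The gas is unpolarized, so its spin matrix $\rho_t$ is proportional to unity.

Equation (\ref{kin}) neglects the motion and recoil of the scatterers and the action of the spin on the orbit between collisions. Cross sections are finite, and particles that reach a wall are lost. The operator
\begin{equation}
H=(\vec\Omega_m+\vec\Omega_d)\cdot\vec S+W
\end{equation}
contains three interactions.

1. The magnetic moment gives the Bargmann--Michel--Telegdi precession
\begin{equation}
\vec\Omega_m=-\frac{e}{Mc}\Big[\Big(a+\frac1\gamma\Big)\vec B-\frac{a\gamma}{\gamma+1}(\vec\beta\cdot\vec B)\vec\beta-\Big(a+\frac{1}{\gamma+1}\Big)\vec\beta\times\vec E\Big],
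\end{equation}
where $M$ is the mass, $a$ the magnetic anomaly, $\vec\beta=\vec v/c$ and $\gamma$ the Lorentz factor.

2. The EDM $d$ gives
\begin{equation}
\vec\Omega_d=-\frac{d}{\hbar S}\Big[\vec E+\vec\beta\times\vec B-\frac{\gamma}{\gamma+1}(\vec\beta\cdot\vec E)\vec\beta\Big].
\end{equation}

3. Birefringence in the gas and in the rest-frame fields $\vec E'$, $\vec B'$ gives \cite{BS,BSil}
\begin{equation}
W=-\frac{2\pi\hbar N}{M\gamma}\hat f(0)-\frac{\alpha_T(\vec S\cdot\vec E')^2+\beta_T(\vec S\cdot\vec B')^2}{\hbar\gamma}.
\end{equation}
The forward amplitude $\hat f(0)$ is a complex even polynomial in $\vec S\cdot\vec n$, where $\vec n=\vec k/k$. For the deuteron the gas term is, up to a real constant,
\begin{equation}
W_{\rm gas}=\frac{i\alpha}{2}+\zeta(\vec S\cdot\vec n)^2,\qquad \zeta=-\omega+\frac{i\chi}{2}.
\label{gas}
\end{equation}
As in \cite{BS}, $\omega$ is the birefringence frequency, $\alpha=-vN\sigma_0$ and $\chi=-vN(\sigma_1-\sigma_0)$, where $\sigma_m$ is the total cross section for helicity $m$.

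For a spin operator $A$ put $\tilde A=e^{-i\pi S_y}A^{\rm T}e^{i\pi S_y}$, with the transpose taken in the $S_z$ basis. This linear operation reverses products, preserves traces, commutes with Hermitian conjugation and turns $\vec S$ into $-\vec S$. Hence $\tilde W=W$, although $W$ is not Hermitian. The scattering is assumed invariant under time reversal and space inversion:
\begin{equation}
\tilde F(\vec k,\vec k')=F(-\vec k',-\vec k)=F(\vec k',\vec k).
\label{Frec}
\end{equation}
Here the tilde acts on both spins.

Let the direct run last from $0$ to $T$. The reversed run is defined by
\begin{equation}
\vec E^{r}(t)=\vec E(T-t),\qquad \vec B^{r}(t)=-\vec B(T-t),\qquad N^{r}(t)=N(T-t)
\label{rev}
\end{equation}
at every $\vec r$. Write $\bar X=(\vec r,-\vec k)$. When $\vec B$ and $\vec\beta$ change sign, so do $\vec\Omega_m$, $\vec B'$ and $\vec n$, while $\vec\Omega_d$, $\vec E'$ and the Lorentz force are unchanged. Therefore
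\begin{equation}
\tilde H^{r}_{d}(\bar X,T-t)=H_{-d}(X,t),
\label{Hrec}
\end{equation}
where the subscript shows the value of the EDM.

\section{THE EQUATIONS FOR THE POLARIZATION TRANSFER COEFFICIENTS OF TWO OPPOSITE BEAMS}

Let $\rho$ solve (\ref{kin}) for the direct run with EDM $-d$, and let $\rho^r$ solve it for the reversed run with EDM $d$. Put $\sigma(X,t)=\tilde\rho^{\,r}(\bar X,T-t)$. This change of variables turns $D^r$ into $-D$. By (\ref{Frec}) and (\ref{Hrec}),
\begin{equation}
-D\sigma=-i(\sigma H_{-d}-H_{-d}^{+}\sigma)+vN\Sp_t\!\int\! do'\,F^{+}(\vec k',\vec k)\sigma(\vec k')\rho_tF(\vec k',\vec k).
\end{equation}
The terms with $H$ cancel in $D\Sp(\sigma\rho)$, which leaves
\begin{equation}
D\Sp(\sigma\rho)=vN\!\int\! do'\Big\{\Sp\Sp_t\big[\sigma(\vec k)F(\vec k,\vec k')\rho(\vec k')\rho_tF^{+}(\vec k,\vec k')\big]-(\vec k\leftrightarrow\vec k')\Big\}.
\end{equation}
The right side vanishes on integration over the directions of $\vec k$. The Lorentz flow preserves phase volume. There is no flux of $\Sp(\sigma\rho)$ through a wall, since there $\rho=0$ for momenta directed into the chamber and $\sigma=0$ for momenta directed out of it. So $\int dX\Sp(\sigma\rho)$ does not depend on time.

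Let $R(B,A)=\int dX\Sp[B(X)\rho(X,T)]$ be the reading of an analyser $B(X)$ for the injected state $\rho(X,0)=A(X)$. Write $\bar A(X)=\tilde A(\bar X)$. Taking $\rho^r(X,0)=\bar B(X)$ and comparing $t=0$ with $t=T$, we obtain
\begin{equation}
R^{r}_{d}(\bar A,\bar B)=R_{-d}(B,A).
\label{rec}
\end{equation}

At the polarimeter let $x$ be radial, $y$ vertical and $z$ along the direct beam. The same axes are used in both runs. Let the direct run have injection profile $f(X)$ and detection weight $w(X)$. Let the reversed run have injection profile $w(\bar X)$ and detection weight $f(\bar X)$. The vector transfer coefficients are
\begin{equation}
K_{ij}=\frac{R(wS_i,fS_j)}{\Sp S_z^2},\qquad K^r_{ij}=\frac{R^r(\bar fS_i,\bar wS_j)}{\Sp S_z^2}.
\end{equation}
They are measured by subtracting the counts for two beams with opposite vector polarizations and equal tensor polarizations. Reversal of the polarization is therefore already built in. Equation (\ref{rec}) gives $K^r_{ij}(d)=K_{ji}(-d)$.

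Let us compare the standard signal $C$ with a signal $\Phi$ that also uses vertical injection:
\begin{equation}
C=-\tfrac12(K_{yz}+K^r_{yz}),\qquad \Phi=\tfrac14(K_{zy}-K_{yz}+K^r_{zy}-K^r_{yz}).
\end{equation}
The reversed beam moves along $-z$, so $C$ is the usual difference between two opposite beams of equal helicity. In an ideal frozen-spin ring without birefringence, with $\vec\Omega_d=\omega_d\vec e_x$ and unit transmission, both signals equal $\sin\omega_dT$. In an arbitrary ring,
\begin{equation}
\boxed{\;C\big|_{d=0}=-\tfrac12(K_{yz}+K_{zy}),\qquad \Phi(-d)=-\Phi(d).\;}
\label{main}
\end{equation}

Thus, \emph{the standard scheme counts the whole symmetric part of $K_{yz}$ as an EDM, whereas $\Phi$ vanishes at $d=0$ to all orders in birefringence, dichroism, misalignments, multiple scattering and spin decoherence.} Vertical injection alone does not help, because $K_{zy}$ has the same symmetric part.

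A longitudinal analyser is not indispensable, since (\ref{rec}) allows time-dependent fields. One may inject and analyse vertical polarization in both runs, with a $90^\circ$ spin rotation about $x$ before the storage in the direct run and its time reverse after the storage in the reversed run. Then $(K^r_{yy}-K_{yy})/2$ is exactly odd in $d$ and equals $\sin\omega_dT$ in the ideal ring.

From now on we use the reduced description of \cite{BS}. The axes follow the orbit, the coefficients are averaged over a revolution, and $\rho$ depends on time only:
\begin{equation}
\dot\rho=(\cV+\cG)\rho,\qquad \cV\rho=-i[\vec\Omega\cdot\vec S,\rho],\qquad \cG\rho=-i(W\rho-\rho W^{+})+\cJ\rho.
\label{red}
\end{equation}
Here $\vec\Omega=\vec\Omega_m+\vec\Omega_d$, and the rotation of the axes is included in $\vec\Omega_m$. In \cite{BS}, $\cJ=0$. We allow $\cJ$ to be any average of $vN\Sp_t F\rho\rho_tF^{+}$ over $\vec k$ and $\vec k'$ with a weight symmetric in the two momenta. Denote the evolution over the run by $\cM$, so that $K_{ij}=\Sp(S_i\cM S_j)/\Sp S_z^2$.

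Define a transposition $\#$ of maps by $\Sp(\tilde B\,\cM A)=\Sp(\tilde A\,\cM^{\#}B)$. It reverses products and transposes $K$. It turns the map $\rho\mapsto A\rho B$ into $\rho\mapsto\tilde A\rho\tilde B$. With (\ref{Frec}) this gives
\begin{equation}
\cV^{\#}=-\cV,\qquad \cG^{\#}=\cG,\qquad \cM^{r}(d)=\cM(-d)^{\#}.
\label{sharp}
\end{equation}
For the deuteron we use the Cartesian basis $|x\rangle,|y\rangle,|z\rangle$. In it $(S_l)_{ij}=-i\varepsilon_{lij}$ and $(\vec S\cdot\vec n)^2=1-|n\rangle\langle n|$, and $W$ is a complex symmetric matrix.

Let us now find all linear null tests for the deuteron, including those with tensor polarizations. Such a test is a relation
\[
\ell(\cM)+\ell^r(\cM^r)=0\quad\text{at } d=0,
\]
where $\ell$ and $\ell^r$ are fixed linear functions of the $81$ transfer coefficients of each run. We require it only for $\vec\Omega_m=0$, $\cJ=0$ and piecewise constant $W(t)$ with values in some nonempty open set of complex symmetric matrices. The set may be arbitrarily small. It represents our uncertainty about the birefringence.

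Put $\ell_0(\cM)=\ell(\cM)+\ell^r(\cM^{\#})$ and write $\cG_W\rho=-i(W\rho-\rho W^+)$. For $n$ equal time steps the requirement is
\[
\ell_0\big(e^{\cG_{W_n}T/n}\cdots e^{\cG_{W_1}T/n}\big)=0.
\]
The left side is real-analytic in the $W_j$, so it vanishes for all symmetric $W_j$. Differentiating at zero gives $\ell_0(\cG_{W_n}\cdots\cG_{W_1})=0$ for every $n$. Extend $\ell_0$ complex-linearly and note that
\[
(\cG_{iW}+i\cG_W)\rho=2W\rho,\qquad(\cG_{iW}-i\cG_W)\rho=2\rho W^{+}.
\]
Products of symmetric matrices span all matrices, because $|i\rangle\langle j|=|i\rangle\langle i|\,(|i\rangle\langle j|+|j\rangle\langle i|)$ for $i\ne j$. So $\ell_0$ vanishes on every map $\rho\mapsto A\rho B$, and hence $\ell_0=0$.

Thus, \emph{every exact linear null test is a combination of the relations $\cM^r=\cM^{\#}$.} This has two consequences.

1. Suppose only $S_z$ is injected, so that $\ell(\cM)=\Sp(B\cM S_z)$ and $\ell^r(\cM^r)=\Sp(B'\cM^rS_z)$. Then $\ell_0=0$ means $B\otimes S_z=S_z\otimes\tilde B'$, and the test is a multiple of $K_{zz}-K^r_{zz}$. For $\vec\Omega_m=0$ and constant coefficients, $\cM^r=\cM$ at every $d$. This test is then blind to the EDM, so no improvement of the analyser repairs the standard scheme.

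2. Suppose only vector coefficients are used, so that the test is $\sum c_{ij}(K_{ij}-K^r_{ji})$. Require it to hold also when the two runs have different constant $W$. Then $\sum c_{ij}K_{ij}$ is independent of $W$. For $W=-i\Gamma/2$ with real symmetric $\Gamma$, one has $K=1-\frac T2(\Sp\Gamma-\Gamma)+O(\Gamma^2)$. The first-order term is an arbitrary symmetric matrix, so $c_{ij}=-c_{ji}$. Only $\Phi$ and its analogues for rotations about $y$ and $z$ remain.

\section{THE FALSE EDM SIGNAL IN A MISALIGNED STORAGE RING}

We now examine three cases of (\ref{red}).

\textbf{Case I.} Let $S=1$, $\cJ=0$ and $\vec\Omega=\omega_d\vec e_x$. Let $W$ be constant with $W_{xy}=W_{xz}=0$. This covers both polarizabilities and any number of gas targets, with arbitrary tilts in the vertical plane $(y,z)$.

The operator $U=e^{-iHT}$ multiplies $|x\rangle$ by $u=e^{-iW_{xx}T}$. Using $S_z=-i(|x\rangle\langle y|-|y\rangle\langle x|)$ and $S_y=-i(|z\rangle\langle x|-|x\rangle\langle z|)$, we find
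\[
K_{yz}=-\mathrm{Re}(u^*U_{zy}),\qquad K_{zy}=-\mathrm{Re}(u^*U_{yz}).
\]
In the $(y,z)$ block, $H_{zy}=W_{yz}+i\omega_d$ and $H_{yz}=W_{yz}-i\omega_d$, and
\[
U=e^{-ihT}\Big[\cos\kappa T-i(H-h)\frac{\sin\kappa T}{\kappa}\Big],
\]
where $h=(W_{yy}+W_{zz})/2$ and $\kappa^2=(W_{yy}-W_{zz})^2/4+W_{yz}^2+\omega_d^2$. Since $K^r=K$,
\begin{equation}
C=\omega_d\,\mathrm{Re}\,Z+\mathrm{Im}(W_{yz}Z),\qquad \Phi=\omega_d\,\mathrm{Re}\,Z,\qquad Z=u^*e^{-ihT}\frac{\sin\kappa T}{\kappa}.
\label{exact}
\end{equation}
Birefringence only rescales $\Phi$, but it adds a term to $C$.

For a single target (\ref{gas}) with $\vec n=(0,\sin\theta,\cos\theta)$ and $d=0$, one has $W_{yz}=-\frac12\zeta\sin2\theta$ and $\kappa=\zeta/2$. Hence
\begin{equation}
C=-\tfrac12\sin2\theta\;e^{(\alpha+\chi/2)T}\big(e^{\chi T/2}-\cos\omega T\big).
\label{tilt}
\end{equation}
At small $\theta$ and $T$ this is $-\theta\chi T/2$. It is linear in time, like the EDM signal.

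The imitation can be exact. Take $\omega=0$ and $32\omega_d^2\le\chi^2$. For a particle with an EDM and an aligned target, (\ref{exact}) gives
\[
C=\frac{4\omega_d}{\chi'}\,e^{(\alpha+3\chi/4)T}\sinh\frac{\chi'T}{4},\qquad \chi'=\chi\sqrt{1-16\omega_d^2/\chi^2}.
\]
By (\ref{tilt}), a particle without an EDM gives the same function of $T$ if the target has dichroism $\chi'$, and its loss constant $\alpha'$ and tilt satisfy
\begin{equation}
\alpha'=\alpha+\tfrac34(\chi-\chi'),\qquad \sin2\theta=-4\omega_d/\chi'.
\label{imit}
\end{equation}
The constants of the two targets differ only at order $d^2$.

Measuring other components does not distinguish the two situations at first order in $d$. For any diagonal $W_0$, compare
\[
H=W_0+\omega_dS_x,\qquad H'=W_0-i\omega_d(S_yS_z+S_zS_y).
\]
The operator $H'$ has no EDM. To first order, it describes a tilt of the dichroic part of (\ref{gas}) by $-2\omega_d/\chi$. The difference $H-H'=-2i\omega_d|y\rangle\langle z|$ annihilates the helicity $\pm1$ subspace, which $W_0$ preserves. So the first-order terms of the two evolution operators agree on this subspace at all times.

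Thus, \emph{spin dichroism can reproduce the standard EDM signal exactly, and all observables of a helicity $\pm1$ beam to first order in $d$, for both directions of circulation.}

\textbf{Case II.} In a deuteron ring the two runs follow each other, so their targets differ and drift. Let the spin and the time dependence of $\cV$ and $\cG$ be arbitrary. We bound the single-run signal $\Phi_1=(K_{zy}-K_{yz})/2$. Since $\Phi$ is the mean of two such signals, no matching of the targets is needed.

The rotations by $\pi$ about $x,y,z$ split $\cG$ uniquely as $\cG_0+\cG_x+\cG_y+\cG_z$. The aligned part $\cG_0$ commutes with all three rotations. A map of type $j$, such as $\cG_j$ or the part of $\cV$ containing $\Omega_j$, commutes with the rotation about $j$ and anticommutes with the other two. We use the operator norm induced by $\|A\|^2=\Sp A^+A$ and put
\begin{equation}
g_j=\int_0^T\!\|\cG_j\|\,dt,\qquad s_j=2S\int_0^T\!|\Omega_j|\,dt,\qquad \cX(t)=\int_0^t\!\cG\,dt'.
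\end{equation}
Any real scalar $\lambda(t)$ may first be subtracted from $\cG$. This divides $K$ by the common attenuation $\exp\int\lambda\,dt$.

Expand $\cM$ in the time-ordered series in the four parts of $\cG$ and the three parts of $\cV$. The terms fall into three groups.

1. The terms without $\cG$ sum to $\Phi_1^{0}$, the signal of a ring without birefringence.

2. The terms without $\cV$ sum to the evolution $\cM_G$ generated by $\cG$ alone. We have
\[
\frac{d}{dt}e^{\cX}-\cG e^{\cX}=\int_0^1[e^{q\cX},\cG]\,e^{(1-q)\cX}dq,\qquad \|[e^{q\cX},\cG]\|\le q\,e^{q\|\cX\|}\|[\cX,\cG]\|.
\]
Variation of constants then gives
\begin{equation}
\|\cM_G-e^{\cX(T)}\|\le\Delta\equiv\tfrac12\,e^{g_0+g_x+g_y+g_z}\int_0^T\|[\cG(t),\cX(t)]\|\,dt.
\end{equation}
By (\ref{sharp}), $e^{\cX(T)}$ has a symmetric matrix $K$. This group therefore contributes at most $\Delta$.

3. The remaining terms contain both $\cG$ and $\cV$. The sum of all terms with prescribed numbers of factors has norm at most $\prod g_j^{n_j}/n_j!\;\prod s_j^{m_j}/m_j!$. Only maps of type $x$ connect $S_y$ with $S_z$. The numbers of factors of types $x,y,z$ must therefore be (odd, even, even) or (even, odd, odd). The sum of the bounds with these parities is $e^{g_0}P(\vec g+\vec s)$, where $\vec g=(g_x,g_y,g_z)$ and
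\[
P(\vec q)=\sinh q_x\cosh q_y\cosh q_z+\cosh q_x\sinh q_y\sinh q_z.
\]
From this sum we remove the parts $P(\vec s)$ and $e^{g_0}P(\vec g)$, which belong to the first two groups.

As a result,
\begin{equation}
\boxed{\;|\Phi_1-\Phi_1^0|\le\Delta+e^{g_0}\big[P(\vec g+\vec s)-P(\vec g)\big]-P(\vec s).\;}
\label{bound}
\end{equation}
Through second order, the right side is $\Delta+g_0s_x+g_ys_z+g_zs_y$. The misalignment $\cG_x$ enters $C$ linearly. Here it appears only in $\Delta$ and from third order on.

Thus, \emph{every birefringence error in $\Phi$ requires either a real spin rotation or a noncommuting drift.} In particular, $\Delta=0$ for any stationary ring. It also vanishes when $\cG$ is due to a single target with an arbitrary density history.

\textbf{Case III.} Let the coefficients be constant, and add a known rotation $\pm\Omega_w\vec e_x$ that leaves $\cG$ unchanged. This is the spin wheel of the frequency-domain method \cite{Wheel}. Birefringence shifts the precession frequency: for the target (\ref{gas}), Case I gives $\kappa=(\Omega_w^2+\zeta^2/4)^{1/2}$ at $d=0$.

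Consider instead the sum $\Sigma$ of the squares of all $(2S+1)^2$ complex eigenvalues of $\cV+\cG$. It equals $\Tr(\cV+\cG)^2$, where $\Tr$ is the trace over maps. Transposition preserves this trace, so (\ref{sharp}) gives $\Tr\cV\cG=-\Tr\cV\cG=0$. The eigenvalues of $\cV$ are $-i|\vec\Omega|(m-m')$. Therefore
\begin{equation}
\Sigma=-\tfrac23S(S+1)(2S+1)^2\,|\vec\Omega|^2+\Tr\cG^2.
\end{equation}
Let $\Sigma_\pm$ correspond to the two signs of the wheel. For the deuteron, $\Sigma_--\Sigma_+=48\,\Omega_w(\Omega_{m,x}+\omega_d)$. In the reversed run $\Omega_{m,x}$ changes sign, and so
\begin{equation}
\boxed{\;\omega_d=\frac{\Sigma_--\Sigma_++\Sigma^r_--\Sigma^r_+}{96\,\Omega_w}.\;}
\label{sum}
\end{equation}

Thus, \emph{the EDM is determined exactly for any strength and orientation of the birefringence, even if it differs between the two beam directions.} Eigenvalues do not depend on the alignment of the injector or the analyser. The price is that all nine must be measured. A Hermitian three-level analogue of this invariant is used in diamond magnetometry \cite{NV}.

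Equation (\ref{sum}) also holds if $\cG$ contains terms for inelastic collisions in an isotropic gas, which need not obey (\ref{Frec}). By axial and mirror symmetry, such a term commutes with spin rotations about $\vec n$ and with rotations by $\pi$ about axes normal to $\vec n$. Its contribution to $\Tr\cV\cG$ is a linear function of $\vec\Omega$ invariant under these rotations, and hence is zero.

Let us estimate the effects. From \cite{BS} we take $\omega_d=3\cdot10^{-9}$~s$^{-1}$ for $d=10^{-29}\,e\cdot$cm, and the gas-jet values $\omega=10^{-4}$~s$^{-1}$ (the upper estimate) and $|\chi|=3.4\cdot10^{-5}$~s$^{-1}$. We set $\cJ=0$ and $T=10^3$~s, and remove the attenuation rate $\lambda=\alpha+\chi/2$. For illustration we assume $\theta=1$~mrad. This angle is measured relative to the analyser axes, so it vanishes for a target at the analysing point itself.

1. For the standard signal, (\ref{tilt}) gives $|C|=1.2\cdot10^{-5}$ or $2.2\cdot10^{-5}$, depending on the sign of $\chi$. This corresponds to a false EDM of $(4\text{--}7)\cdot10^{-29}\,e\cdot$cm.

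2. For $\Phi$, let the jet density vary arbitrarily between $90\%$ and $100\%$ of its nominal value, independently in each run. Add constant terms $b_l(\vec S\cdot\vec n_l)^2$ for the fields and the residual gas, with $b=\sum|b_l|=2\cdot10^{-6}$~s$^{-1}$. Let the jet axis lie within $\theta$ of $z$, and each $\vec n_l$ within $\theta$ of a coordinate axis.

The jet part of $\cG-\lambda$ has norm at most $\max(|\omega|,|\chi|/2)$. Also, $\|\cG_W\|$ is at most twice the spectral norm of $W$. Hence $g_0\le0.104$ and
\begin{gather*}
g_x,\,g_y\le2(|\zeta|+b)T\theta<2.1\cdot10^{-4},\\
g_z\le|\zeta|T\theta^2+2bT\theta<4.2\cdot10^{-6}.
\end{gather*}
The commutator of the projectors on $\vec n$ and $\vec n_l$ has spectral norm $|\vec n\cdot\vec n_l|\,|\vec n\times\vec n_l|\le2\theta$. So $\|[\cG,\cX]\|\le0.4\,|\zeta|b\theta t$ and $\Delta<2.3\cdot10^{-8}$. For $\vec\Omega_m=0$, the false EDM in $\Phi$ is therefore below $8\cdot10^{-32}\,e\cdot$cm. This is about $500$ times less than the smaller value in item 1.

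3. Allow in addition a residual $(g-2)$ precession with $\int|\Omega_y|dt=10^{-2}$, keeping $\Omega_x=\Omega_z=0$. Then $\Phi_1^0=0$, and (\ref{bound}) gives $|\Phi|<1.7\cdot10^{-7}$. The false EDM is below $6\cdot10^{-31}\,e\cdot$cm.

\section{CONCLUSION}

Reversing the polarization and the beam does not protect a storage-ring EDM search from birefringence. In a misaligned ring the symmetric part of the polarization transfer survives both reversals, and for the gas jet of \cite{BS} it can exceed the intended sensitivity. Interchanging the injected and analysed states removes this part to all orders and keeps the EDM signal. For the deuteron, every exact linear null test is of this kind.

The exact relation (\ref{rec}) assumes the reversal (\ref{rev}), interchanged beam profiles and collisions without energy loss. The bound (\ref{bound}) and the sum rule (\ref{sum}) need no matching of the targets, but they rely on the reduced equation (\ref{red}). Imperfect reversal of the magnetic precession is a separate error, which must be controlled as in any EDM experiment.

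The same data also give the symmetric part $(K_{yz}+K_{zy})/2$. By (\ref{tilt}), a deliberate tilt of the orbit at the target then measures $\chi$ and $|\omega|$ with vector polarimetry alone.

\end{document}
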